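\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand\MM{\mathcal M}
\newcommand\CC{\mathcal C}
\newcommand\RR{\mathcal R}
\newcommand\R{\mathbb R}
\newcommand\eps{\epsilon}

\title[Convergence of Gromov product spaces and of their boundaries]{Maximal Gromov product spaces converge if and only if their boundaries converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maximal Gromov product space, for instance a maximal Gromov hyperbolic space, is determined by its boundary. Biswas and Pal Choudhury proved that almost-isometric convergence of the boundaries implies Gromov-Hausdorff convergence of the spaces. They obtained the converse when the boundaries are equicontinuous or the limit has finite boundary.

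We prove the converse with no extra hypothesis, and we give explicit estimates in both directions. For Gromov product spaces which need not be maximal, we characterize convergence of the boundaries by a three-point condition, which is automatic for uniformly hyperbolic spaces and for CAT(0) spaces. It is not automatic in general: on the class of all Gromov product spaces, the boundary functor is discontinuous at every space whose boundary is not totally disconnected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in the rigidity theory of negatively curved spaces is how much of a space can be recovered from the cross-ratio on its boundary. Biswas \cite{Bis24} found a class of spaces for which the whole space can be recovered. His setting is that of \emph{Gromov product spaces}, the proper, geodesically complete spaces whose Gromov product extends continuously to a boundary $\partial X$. These include all proper, geodesically complete, boundary continuous Gromov hyperbolic spaces. With the function $\rho=e^{-(\cdot|\cdot)}$, the boundary is an \emph{antipodal space}. Every antipodal space $Z$ has a largest filling, its Moebius space $\MM(Z)$. The spaces $\MM(Z)$ are called \emph{maximal}, and they are exactly the injective Gromov product spaces. We recall the definitions in Sections \ref{prelim} and \ref{distances}.

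\medskip

Biswas and Pal Choudhury \cite{BP25} studied the continuity of the functors $Z\mapsto\MM(Z)$ and $X\mapsto\partial X$. They used pointed Gromov-Hausdorff convergence (GH-convergence) for the spaces, and almost-isometric convergence (AI-convergence) for the boundaries. They proved that the first functor is continuous \cite[Theorem 1.1]{BP25}. For the second, they showed that $X_n\to X$ implies $\partial X_n\to\partial X$ if the boundaries $\partial X_n$ are equicontinuous \cite[Theorem 1.3]{BP25}, as happens for CAT($-1$) spaces, or if all the spaces are maximal and $\partial X$ is finite \cite[Theorem 1.6]{BP25}. Our first result removes these restrictions for maximal spaces.

\begin{theorem}\label{main}
Let $X_n$ and $X$ be pointed maximal Gromov product spaces. Then $X_n$ GH-converges to $X$ if and only if $\partial X_n$ AI-converges to $\partial X$.

Equivalently, antipodal spaces $Z_n$ AI-converge to an antipodal space $Z$ if and only if $\MM(Z_n)$ GH-converges to $\MM(Z)$.
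\end{theorem}

Both implications come with estimates. Let $\Delta_R(X,Y)$ be the infimal distortion of a pointed correspondence between the balls of radius $R$ in $X$ and $Y$. Let $D(Z,W)$ be the infimal distortion of $\rho$ under a correspondence between $Z$ and $W$. Every antipodal space has a concave modulus of continuity $\omega$ (Section \ref{moduli}), and one can take $\omega(t)=t$ when $\rho$ is a metric.

\begin{theorem}\label{quant}
Let $X,Y$ be Gromov product spaces with $Y$ maximal, and let $R>0$.
\begin{enumerate}[(1)]
\item Suppose that $X$ is maximal, and that some correspondence between $\partial X$ and $\partial Y$ changes the function $\min\{(\cdot|\cdot),R\}$ by at most $\eps$. Then $\Delta_R(X,Y)\le4\eps$, and the constant $4$ is optimal. In particular,
\[\Delta_R(X,Y)\le 4e^R\,D(\partial X,\partial Y).\]
\item Let $\omega$ be a modulus for $\partial X$. If $\Delta_R(X,Y)<1/10$, then
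\[D(\partial X,\partial Y)\le 5\,\Delta_R(X,Y)+18\,\omega(\omega(e^{-R})).\]
When $\partial X$ is a metric space the bound is $5\Delta_R(X,Y)+18e^{-R}$, and both terms have the optimal order.
\end{enumerate}
\end{theorem}

The point of (2) is that nothing is assumed about $\partial Y$. We next drop maximality. Write $E(X)$ for the injective hull of $X$.

\begin{theorem}\label{criterion}
Let $X_n$ be Gromov product spaces which GH-converge to a Gromov product space $X$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\partial X_n$ AI-converges to $\partial X$.
\item $E(X_n)$ GH-converges to $E(X)$.
\item The boundaries $\partial X_n$ are equicontinuous.
\item For every $K$ there is $L$ such that, for all $n$ and all $\xi,\eta,\zeta\in\partial X_n$,
\[(\xi|\eta)\ge L\ \text{ and }\ (\eta|\zeta)\ge L\quad\Longrightarrow\quad(\xi|\zeta)\ge K.\]
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3), and the implication from (1) to (2), are due to \cite{BP25}. Condition (4) is coarse, and holds for any uniformly quasi-metric family. Nevertheless it forces convergence of the exact Gromov products at infinity.

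Say that a space has \emph{$C$-convex balls} if any two points of any closed ball $B(z,r)$ are joined by some geodesic contained in $B(z,r+C)$. Injective spaces, CAT(0) spaces and Hilbert geometries have $0$-convex balls. A geodesic space satisfying Gromov's $\delta$-inequality has $2\delta$-convex balls.

\begin{theorem}\label{automatic}
The conditions of Theorem \ref{criterion} hold in each of the following cases.
\begin{enumerate}[(a)]
\item The spaces $X_n$ have $C$-convex balls, with $C$ independent of $n$.
\item Outside some ball, every point of $X$, apart from a closed discrete set, has a neighbourhood isometric to an open interval. This holds if $X$ is a locally finite metric graph, and whenever $\partial X$ is finite.
\end{enumerate}
\end{theorem}

Case (b) extends \cite[Theorem 1.6]{BP25} to spaces $X_n$ and $X$ which need not be maximal. It is natural to ask whether the boundaries always converge, or at least whether they do so when the limit alone is maximal. The answer to both questions is no.

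\begin{theorem}\label{failure}
Let $X$ be a Gromov product space whose boundary is not totally disconnected. There are Gromov product spaces $X_n$ such that the balls of radius $n$ about the base points of $X_n$ and $X$ are isometric, but no subsequence of $(\partial X_n)$ AI-converges to an antipodal space. If $X$ is Gromov hyperbolic, then so is each $X_n$.
\end{theorem}

This applies to the hyperbolic plane, and also to its injective hull, which is maximal. So the equicontinuity hypothesis cannot be deleted from \cite[Theorem 1.3]{BP25}. Among spaces with totally disconnected boundary, both continuity and discontinuity occur (Remark \ref{cantor}). We do not classify the points of continuity among those spaces.

\medskip

We close with the relation to other work. Theorem \ref{quant}(1) is an analogue at infinity of the sharp stability theorem for injective hulls of Lang, Pav\'on and Z\"ust \cite{LPZ13}. The first step of its proof and the extremal example are adapted from theirs. From \cite{BP25} we take two ideas: comparing interior and boundary Gromov products by prolonging segments to lines, and exploiting connected subsets of spheres. Convergence of boundaries of uniformly hyperbolic spaces has been studied by Groves, Manning and Sisto \cite{GMS16}, Shibahara \cite{Shi21} and Cavallucci \cite{Cav24}. The boundary metrics in those papers determine the Gromov product only up to a bounded error.

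\section{Preliminaries and definitions}\label{prelim}

\subsection{Gromov product spaces and antipodal spaces}

Every space has a base point $o$. We write $|x|=d(o,x)$, $B_X(R)=\{x\in X:|x|\le R\}$ and
\[(x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big),\qquad \rho(x,y)=e^{-(x|y)}.\]
A geodesic space is \emph{geodesically complete} if every geodesic segment lies in a geodesic line. A proper, geodesically complete space $X$ is a \emph{Gromov product space} if it has a metrizable compactification $\hat X=X\sqcup\partial X$ to which $(\cdot|\cdot)$ extends continuously, with values in $[0,\infty]$, so that $(p|q)=\infty$ exactly when $p=q\in\partial X$. The definition does not depend on $o$, because the product based at $x$ is
\begin{equation}\label{base}
(p|q)_x=(p|q)+|x|-(p|x)-(q|x).
\end{equation}

An \emph{antipodal space} is a compact metrizable space $Z$ with a continuous symmetric function $\rho\colon Z\times Z\to[0,1]$ which vanishes exactly on the diagonal, and such that every $\xi$ has an $\eta$ with $\rho(\xi,\eta)=1$. As in \cite{Bis24,BP25}, antipodal spaces and boundaries have at least four points. We use the following results.

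\begin{theorem}[Biswas, {\cite[Theorems 1.6, 1.7, 1.9, 1.10 and Section 5]{Bis24}}]\label{biswas}
Let $X$ be a Gromov product space and $Z$ an antipodal space.
\begin{enumerate}[(i)]
\item For every $x\in X$, the pair $(\partial X,e^{-(\cdot|\cdot)_x})$ is an antipodal space.
\item $X$ is maximal if and only if it is injective.
\item $\MM(Z)$ is a pointed maximal Gromov product space with boundary isometric to $Z$.
\item $(E(X),o)$ is isometric to $\MM(\partial X)$.
\end{enumerate}
\end{theorem}

The reader may take (ii) as the definition of maximality. Injectivity is equivalent to hyperconvexity: closed balls $B(p_i,r_i)$ with $r_i+r_j\ge d(p_i,p_j)$ for all $i,j$ have a common point \cite{AP56,Lan13}.

\subsection{Geodesics and Busemann functions}

Let $X$ be a Gromov product space. A geodesic ray $\gamma$ satisfies $(\gamma(s)|\gamma(t))\ge\min\{s,t\}-|\gamma(0)|$, so it converges to a boundary point. By the Arzel\`a-Ascoli theorem, every boundary point is the end of a ray from $o$. We write $[p,q]$ for any segment, ray or line with ends $p,q\in\hat X$.

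By the triangle inequality and continuity, for $x\in X$ and $p,q\in\hat X$ we have $(x|p)\le|x|$ and
\begin{equation}\label{basic}
(p|x)+(x|q)\le|x|+(p|q),\qquad\text{with equality if }x\in[p,q].
\end{equation}
It follows that
\begin{align}
x\in[o,p]&\ \Longrightarrow\ (x|p)=|x|\ \text{ and }\ (x|q)\le(p|q)\text{ for all }q,\label{radial}\\
x\in[p,q]&\ \Longrightarrow\ |x|\ge(p|x)\ge(p|q).\label{between}
\end{align}
By the intermediate value theorem and \eqref{basic}, every segment $[p,q]\subset X$ contains a point $m$ with
\begin{equation}\label{balanced}
(p|m)=(m|q)\ge|m|/2.
\end{equation}
We call such a point \emph{balanced}.

For $x\in X$ and $\xi\in\partial X$, put
\[\tau_x(\xi)=2(x|\xi)-|x|=\lim_{z\to\xi}\big(|z|-d(x,z)\big).\]
This is $1$-Lipschitz in $x$. Also $|\tau_x|\le|x|$, and $\tau_x(\xi)=|x|$ if $x\in[o,\xi]$. By \eqref{base} and Theorem \ref{biswas}(i),
\begin{equation}\label{antipode}
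\tau_x(\xi)+\tau_x(\eta)\le2(\xi|\eta),\qquad\text{and for each $\xi$ some $\eta$ gives equality.}
\end{equation}
Evaluating at the two ends of a line through $x$ and $x'$ gives
\begin{equation}\label{onesided}
d(x,x')=\max_{\partial X}(\tau_x-\tau_{x'})=-\min_{\partial X}(\tau_x-\tau_{x'}).
\end{equation}

\subsection{Moduli of continuity}\label{moduli}

A \emph{modulus} for an antipodal space $Z$ is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$ and $\omega(t)\ge t$, such that
\begin{equation}\label{modulus}
\rho(\xi,\zeta)\le\rho(\xi,\eta)+\omega(\rho(\eta,\zeta))\qquad\text{for all }\xi,\eta,\zeta\in Z.
\end{equation}
A modulus always exists. Indeed, the bounded function $\sup\{\rho(\xi,\zeta)-\rho(\xi,\eta):\rho(\eta,\zeta)\le t\}$ tends to $0$ with $t$ by compactness, and we may add $t$ to its least concave majorant. Concavity gives $\omega(ct)\le c\,\omega(t)$ for $c\ge1$, and the reverse inequality for $0\le c\le1$.

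A family of antipodal spaces is \emph{equicontinuous} if for every $\eps>0$ there is $\delta>0$ such that, in each of the spaces, $\rho(\eta,\zeta)<\delta$ implies $|\rho(\xi,\eta)-\rho(\xi,\zeta)|<\eps$ for all $\xi$.

The next lemma carries inequalities from the boundary to the interior. It is similar in spirit to the fact that hyperbolicity and strong hyperbolicity pass to injective hulls \cite[Proposition 1.3]{Lan13}, \cite{DKLZ26}.

\begin{lemma}\label{interior}
Let $X$ be a Gromov product space. For $x,y,z\in X$ there are $\zeta,\eta,\zeta'\in\partial X$ and $u,u'\in(0,1]$ with
\[\rho(x,z)=uu'\rho(\zeta,\zeta'),\qquad u\,\rho(\zeta,\eta)\le\rho(x,y),\qquad u'\rho(\eta,\zeta')\le\rho(y,z).\]
Consequently, a modulus for $\partial X$ satisfies \eqref{modulus} for all triples of points of $\hat X$.
\end{lemma}

\begin{proof}
Take a line which runs through $\zeta,x,z,\zeta'$ in this order, and a ray $[o,\eta]$ through $y$. Put $u=e^{(x|\zeta)-|x|}$ and $u'=e^{(z|\zeta')-|z|}$. The equality case of \eqref{basic} gives $\rho(x,z)=u\rho(\zeta,z)=uu'\rho(\zeta,\zeta')$. By \eqref{basic} and \eqref{radial}, $u\rho(\zeta,\eta)\le\rho(x,\eta)\le\rho(x,y)$. The last inequality of the statement is symmetric to this one. Hence
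\[\rho(x,z)\le u\rho(\zeta,\eta)+u'\omega(\rho(\eta,\zeta'))\le\rho(x,y)+\omega(\rho(y,z)),\]
and this extends to $\hat X$ by continuity.
\end{proof}

\subsection{Horoballs in maximal spaces}

Maximality enters the proof of Theorem \ref{quant} only through the following lemma.

\begin{lemma}\label{helly}
Let $Y$ be a maximal Gromov product space and $R>0$. Let $(w_i,c_i)_{i\in I}$ be a family in $\partial Y\times(-\infty,R]$ with $c_i+c_j\le2(w_i|w_j)$ for all $i,j$. Then there is $y\in B_Y(R)$ with $\tau_y(w_i)\ge c_i$ for all $i$.
\end{lemma}

\begin{proof}
Since $B_Y(R)$ is compact, it suffices to achieve $\tau_y(w_i)\ge c_i-\delta$ when $I$ is finite and $\delta>0$. Let $p_i$ be the point at distance $T$ from $o$ on a ray $[o,w_i]$, and put $r_i=T-c_i+\delta$. As $T\to\infty$ we have $(p_i|p_j)\to(w_i|w_j)$. So for large $T$,
\[r_i+r_j\ge2T-2(p_i|p_j)=d(p_i,p_j),\qquad r_i+R\ge T=|p_i|.\]
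Hyperconvexity gives $y\in B_Y(R)$ with $d(y,p_i)\le r_i$ for all $i$. Then $\tau_y(w_i)\ge T-r_i=c_i-\delta$.
\end{proof}

\section{Distances between spaces and between boundaries}\label{distances}

A \emph{correspondence} between two sets is a relation which projects onto both. The number $\Delta_R(X,Y)$ is the infimum, over correspondences $\RR\subset B_X(R)\times B_Y(R)$ containing $(o,o)$, of the distortion
\[\sup\{|d(x,x')-d(y,y')|:(x,y),(x',y')\in\RR\}.\]
For proper geodesic spaces, GH-convergence $X_n\to X$ means that $\Delta_R(X_n,X)\to0$ for every $R$ (see \cite[Chapters 7, 8]{BBI01}).

For antipodal spaces we define $D(Z,W)$ in the same way, with $\rho$ in place of $d$ and without base points. This is twice the network distance of Chowdhury and M\'emoli \cite{CM17}. A map $f\colon Z\to W$ is an \emph{$\eps$-isometry} if its distortion is less than $\eps$ and every $w\in W$ satisfies $\rho(w,f(\xi))<\eps$ for some $\xi$. Following \cite{BP25}, $Z_n$ \emph{AI-converges} to $Z$ if there are $\eps_n$-isometries in both directions between $Z_n$ and $Z$, with $\eps_n\to0$.

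\begin{lemma}\label{AI}
$Z_n$ AI-converges to $Z$ if and only if $D(Z_n,Z)\to0$.
\end{lemma}

\begin{proof}
Given a correspondence of distortion less than $\eps$, any choice of related points defines an $\eps$-isometry, in either direction. Conversely, let $f\colon Z_n\to Z$ be an $\eps$-isometry and $\omega$ a modulus for $Z$. Then $\{(w,\xi):\rho(f(w),\xi)<\eps\}$ is a correspondence of distortion at most $\eps+2\omega(\eps)$.
\end{proof}

We measure how well the sphere of radius $R$ in a Gromov product space $X$ approximates the boundary by
\[\beta_X(R)=\sup\big(\rho(x,x')-\rho(\xi,\xi')\big).\]
The supremum is over all rays $[o,\xi]$ and $[o,\xi']$, and $x,x'$ are their points at distance $R$ from $o$. Each of these differences is nonnegative by \eqref{radial}.

\begin{lemma}\label{defect}
Let $X,Y$ be Gromov product spaces and $\omega$ a modulus for $\partial X$. Then $\beta_X(R)\le2\omega(e^{-R})$, and
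\[D(\partial X,\partial Y)\le\tfrac32\Delta_R(X,Y)+\max\{\beta_X(R),\beta_Y(R)\}.\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{interior}, since $\rho(x,\xi)=\rho(x',\xi')=e^{-R}$.

Let $\RR$ be a pointed correspondence between the $R$-balls, of distortion $\eps$. Relate $\xi\in\partial X$ to $w\in\partial Y$ if there are rays $[o,\xi]$ and $[o,w]$ whose points $x,y$ at distance $R$ satisfy $d(x,x_0)+d(y,y_0)\le\eps$ for some $(x_0,y_0)\in\RR$. This is a correspondence. Indeed, given $\xi$, take $x_0=x$ and a related point $y_0$. Then $|y_0|\ge R-\eps$, and we prolong $[o,y_0]$ to a ray. The argument for a given $w$ is the same.

For two related pairs we have $|d(x,x')-d(y,y')|\le3\eps$, and so $|\rho(x,x')-\rho(y,y')|\le\frac32\eps$. Finally, $\rho(x,x')-\rho(\xi,\xi')$ lies in $[0,\beta_X(R)]$, and $\rho(y,y')-\rho(w,w')$ lies in $[0,\beta_Y(R)]$.
\end{proof}

\begin{rmk}
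For CAT($-1$) spaces $\rho$ is a metric on the boundary \cite{Bou95}. The lemma then gives $D(\partial X,\partial Y)\le\frac32\Delta_R(X,Y)+2e^{-R}$, which is an effective form of \cite[Theorem 1.4]{BP25}.
\end{rmk}

\section{Proof of Theorems \ref{main} and \ref{quant}}

\subsection{From the boundaries to the balls}

Let $\CC\subset\partial X\times\partial Y$ be a correspondence as in Theorem \ref{quant}(1). Call a pair $(x,y)\in B_X(R)\times B_Y(R)$ \emph{positive} if
\[\tau_y(w)\ge\tau_x(\xi)-\eps\qquad\text{for all }(\xi,w)\in\CC.\]
Call it \emph{negative} if $\tau_x(\xi)\ge\tau_y(w)-\eps$ for all $(\xi,w)\in\CC$. Let $\RR$ be the set of pairs which are positive or negative. It contains $(o,o)$.

For $x\in B_X(R)$ and $(\xi,w),(\xi',w')\in\CC$ we have
\[\tau_x(\xi)+\tau_x(\xi')\le2\min\{(\xi|\xi'),R\}\le2(w|w')+2\eps.\]
So Lemma \ref{helly} applies to the family $(w,\tau_x(\xi)-\eps)_{(\xi,w)\in\CC}$, and $x$ belongs to a positive pair. By symmetry, every $y\in B_Y(R)$ belongs to a negative pair. Thus $\RR$ is a correspondence.

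Let $(x,y)$ be positive and $(\xi,w)\in\CC$. Choose $\xi'$ giving equality in \eqref{antipode}, and $w'$ related to $\xi'$. Then
\[\tau_y(w)+\tau_y(w')\le2\min\{(w|w'),R\}\le\tau_x(\xi)+\tau_x(\xi')+2\eps.\]
Since $\tau_y(w')\ge\tau_x(\xi')-\eps$, we obtain
\[-\eps\le\tau_y(w)-\tau_x(\xi)\le3\eps.\]
Hence, if $(x,y)$ and $(x',y')$ are both positive, then $(\tau_y-\tau_{y'})(w)$ and $(\tau_x-\tau_{x'})(\xi)$ differ by at most $4\eps$. By \eqref{onesided}, $|d(x,x')-d(y,y')|\le4\eps$. The same holds for two negative pairs.

If $(x,y)$ is positive and $(x',y')$ is negative, then
\[(\tau_y-\tau_{y'})(w)\ge(\tau_x-\tau_{x'})(\xi)-2\eps\qquad\text{for all }(\xi,w)\in\CC.\]
Taking maxima in \eqref{onesided} gives $d(y,y')\ge d(x,x')-2\eps$. Taking minima gives $d(y,y')\le d(x,x')+2\eps$. This proves $\Delta_R(X,Y)\le4\eps$.

The second inequality in Theorem \ref{quant}(1) follows because $\min\{(\cdot|\cdot),R\}=-\log\max\{\rho,e^{-R}\}$ is an $e^R$-Lipschitz function of $\rho$.

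\subsection{From the balls to the boundaries}

Let $X,Y,\omega$ be as in Theorem \ref{quant}(2). Fix a pointed correspondence between the $R$-balls, of distortion $\eps<1/10$. Put $s=e^{-R}$ and $\lambda=e^{3\eps/2}$.

Passing to related points changes Gromov products by at most $\frac32\eps$. So it changes $\rho$ by at most $\frac32\eps$, and also by a factor of at most $\lambda$. With Lemma \ref{interior} in $X$, this gives
\begin{equation}\label{transfer}
\rho(y_1,y_3)\le\lambda^2\big(\rho(y_1,y_2)+\omega(\rho(y_2,y_3))\big)\qquad\text{for }y_1,y_2,y_3\in B_Y(R).
\end{equation}

For $w\in\partial Y$, let $S_w=\{y\in B_Y(R):\tau_y(w)=R\}$. Every point of $S_w$ is at distance $R$ from $o$. The set $S_w$ contains the point at distance $R$ on each ray $[o,w]$. The key step is that $S_w$ is small for $\rho$.

\begin{lemma}\label{small}
If $y,\bar y\in S_w$, then $\rho(y,\bar y)\le4\lambda^4\omega(s)$.
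\end{lemma}

\begin{proof}
Put $d=d(y,\bar y)$ and $r=\rho(y,\bar y)=se^{d/2}$. We may assume that $r>2\lambda^2s$. Choose $\theta\in(0,1)$ with $e^{(1-\theta)d/2}=2\lambda^2$.

The function $\sigma=(1-\theta)\tau_y+\theta\tau_{\bar y}$ satisfies $\sigma\le R$, $\sigma(w)=R$, and $\sigma(\eta)+\sigma(\eta')\le2(\eta|\eta')$ for all $\eta,\eta'$. By Lemma \ref{helly} there is $m\in B_Y(R)$ with $\tau_m\ge\sigma$. In particular $m\in S_w$. By \eqref{onesided},
\[d(y,m)\le\max(\tau_y-\sigma)=\theta d,\qquad d(\bar y,m)\le\max(\tau_{\bar y}-\sigma)=(1-\theta)d.\]
Since $|m|=R$, it follows that $\rho(y,m)\le r/(2\lambda^2)$ and $\rho(m,\bar y)\le2\lambda^2s$. Now \eqref{transfer} gives $r\le r/2+2\lambda^4\omega(s)$.
\end{proof}

\begin{lemma}\label{attained}
For $w,w'\in\partial Y$ there are $\bar y\in S_w$ and $\bar y'\in S_{w'}$ with $\rho(\bar y,\bar y')\le\max\{\rho(w,w'),s\}$.
\end{lemma}

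\begin{proof}
Let $k=\min\{(w|w'),R\}$. Lemma \ref{helly}, applied to $(w,R)$ and $(w',2k-R)$, gives $\bar y\in S_w$ with $\tau_{\bar y}(w')\ge2k-R$.

Apply the lemma again, to $(w',R)$ together with the pairs $(\eta,\tau_{\bar y}(\eta)-2(R-k))$ for $\eta\in\partial Y$. This is allowed, because
\[R+\tau_{\bar y}(\eta)-2(R-k)\le\tau_{\bar y}(w')+\tau_{\bar y}(\eta)\le2(w'|\eta).\]
We get $\bar y'\in S_{w'}$, and $d(\bar y,\bar y')\le2(R-k)$ by \eqref{onesided}. This says that $(\bar y|\bar y')\ge k$.
\end{proof}

Now let $y\in S_w$ and $y'\in S_{w'}$ be arbitrary, and take $\bar y,\bar y'$ from Lemma \ref{attained}. Let $x,x',\bar x,\bar x'$ be related points of $X$. By Lemma \ref{small}, both $\rho(x,\bar x)$ and $\rho(x',\bar x')$ are at most $4\lambda^5\omega(s)\le8.5\,\omega(s)$. Using Lemma \ref{interior} twice in $X$, we get
\begin{align*}
\rho(y,y')&\le\rho(x,x')+\tfrac32\eps\le\rho(\bar x,\bar x')+17\,\omega(\omega(s))+\tfrac32\eps\\
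&\le\rho(w,w')+s+17\,\omega(\omega(s))+3\eps.
\end{align*}
Thus $\beta_Y(R)\le3\eps+18\,\omega(\omega(s))$. Let $\eps$ tend to $\Delta_R(X,Y)$. The inequality of Theorem \ref{quant}(2) now follows from Lemma \ref{defect}.

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $D(\partial X_n,\partial X)\to0$, then $\Delta_R(X_n,X)\to0$ for every $R$ by Theorem \ref{quant}(1). Conversely, if $X_n\to X$, then Theorem \ref{quant}(2) gives
\[\limsup_{n\to\infty}D(\partial X,\partial X_n)\le18\,\omega(\omega(e^{-R}))\qquad\text{for every }R,\]
so the left side is zero. Lemma \ref{AI} gives the first statement, and Theorem \ref{biswas} gives the second.
\end{proof}

\subsection{Optimality}

For the constant $4$ we adapt the example in \cite[Section 3]{LPZ13}. Let $X$ be the rectangle $[-N,N]\times[-2,2]$ with the $\ell^1$ metric, with a ray attached at each corner and at the centre $o$. It is a Gromov product space. It is injective, being built from injective spaces by one-point unions. Two corner ends have Gromov product $N$, $2$ or $0$, according as the corners share a short side, share a long side, or are opposite.

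Let $Y$ be the following tree. A ray and an edge $[o,v]$ of length $1$ start at $o$. Two edges of length $N-1$ start at $v$, and two rays start at the far end of each of them. The products corresponding to $N,2,0$ are now $N,1,1$. In both spaces the fifth end has product $0$ with the others. So the hypothesis of Theorem \ref{quant}(1) holds with $\eps=1$. Take $R=N+2$.

Suppose that a correspondence between the $R$-balls has distortion $\theta\le4$. Let $y_i$ be related to $(100i,2(-1)^i)$, for $0\le i\le N/100$. The $y_i$ are at least $96$ apart, and the median of $y_{i-1},y_i,y_{i+1}$ is within $10$ of $y_i$. This median is therefore either $y_i$ or one of the three branch points of $Y$, and the latter happens for at most three indices. Hence $j+1$ consecutive points $y_i$ lie in order on a geodesic, where $j\to\infty$ as $N\to\infty$. Then $j(104-\theta)\le100j+4+\theta$, that is, $\theta\ge4(j-1)/(j+1)$. So $4$ cannot be lowered.

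For part (2), let $X$ consist of four rays joined at $o$. If $Y$ is obtained by attaching a fifth ray at distance $R$ from $o$, then $\Delta_R(X,Y)=0$ and $D(\partial X,\partial Y)\ge e^{-R}$. If $Y$ is obtained by identifying two of the rays up to distance $t\le\log2$, then $D(\partial X,\partial Y)\ge1-e^{-t}$, while $\Delta_R(X,Y)\le4t$ for all $R$. This completes the proof of Theorem \ref{quant}.

\section{Proof of Theorem \ref{criterion}}\label{proofcrit}

For sequences $x_n,y_n\in X_n$, write $x_n\sim y_n$ if $(x_n|y_n)\to\infty$. We use one more condition:
\begin{enumerate}
\item[(T)] Along every subsequence, $x_n\sim y_n\sim z_n$ implies $x_n\sim z_n$.
\end{enumerate}

Conditions (1) and (2) are equivalent by Theorem \ref{main} and Theorem \ref{biswas}(iii),(iv).

Suppose that $\partial X_n$ AI-converges to some antipodal space, with modulus $\omega$. Correspondences of distortion $\eps_n\to0$ give
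\[\rho(\xi,\zeta)-\rho(\xi,\eta)\le2\eps_n+\omega(\rho(\eta,\zeta)+\eps_n)\qquad\text{on }\partial X_n.\]
Each single $\partial X_n$ also has a modulus, so (3) follows. Clearly (3) implies (4).

Assume (4). Suppose that $x_n\sim y_n\sim z_n$, but $\rho(x_n,z_n)\ge c>0$ along a subsequence. In Lemma \ref{interior}, the numbers $u_n$, $u_n'$ and $\rho(\zeta_n,\zeta_n')$ are then all at least $c$. So $\rho(\zeta_n,\eta_n)\to0$ and $\rho(\eta_n,\zeta_n')\to0$, which contradicts (4). Hence (4) implies (T).

\medskip

It remains to show that (T) implies (1). The following notation is also used in the next section. Choose $R_n\to\infty$ and pointed correspondences between $B_{X_n}(R_n)$ and $B_X(R_n)$ whose distortions tend to $0$. Call a sequence $y_n\in X_n$ \emph{controlled} if $|y_n|\le R_n$. For such a sequence, write $y_n\to p\in\hat X$ if related points of $X$ converge to $p$.

Every controlled sequence has a convergent subsequence. If $y_n\to p$ and $y_n'\to p'$, then $(y_n|y_n')\to(p|p')$. In this situation $y_n\sim y_n'$ if and only if $p=p'\in\partial X$. In particular,
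\begin{equation}\label{T0}
\text{the relation $\sim$ is always transitive on controlled sequences.}
\end{equation}

By Lemmas \ref{AI} and \ref{defect}, the next proposition finishes the proof.

\begin{prop}
If {\rm(T)} holds, then $\beta_{X_n}(R_n)\to0$.
\end{prop}

\begin{proof}
Suppose not. Then there is $c>0$ and, along a subsequence, there are points $y_n\in[o,z_n]$ and $y_n'\in[o,z_n']$ of $X_n$ with $|y_n|=|y_n'|=R_n$ and
\begin{equation}\label{gap}
\rho(z_n,z_n')\le\rho(y_n,y_n')-c.
\end{equation}
Here $z_n,z_n'$ are taken far out on the rays in the definition of $\beta_{X_n}$. We may assume that $y_n\to\xi$ and $y_n'\to\xi'$. These are boundary points, and they are distinct because $\rho(\xi,\xi')\ge c$.

Let $m_n$ be a balanced point of a segment $[z_n,z_n']$. If $|m_n|\to\infty$ along a subsequence, then $y_n\sim z_n\sim m_n\sim z_n'\sim y_n'$ by \eqref{radial} and \eqref{balanced}. By (T) this gives $\xi=\xi'$. So $|m_n|$ is bounded.

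For large $n$ we can therefore choose points $v_n\in[m_n,z_n]$ and $v_n'\in[m_n,z_n']$ on the same segment, with $|v_n|=|v_n'|=R_n$. By \eqref{basic},
\[(v_n|z_n)=R_n+(m_n|z_n)-(m_n|v_n)\ge R_n-|m_n|.\]
Thus $v_n\sim z_n\sim y_n$, and (T) gives $v_n\to\xi$. Likewise $v_n'\to\xi'$. Hence $\rho(v_n,v_n')$ and $\rho(y_n,y_n')$ have the same limit. But $\rho(v_n,v_n')\le\rho(z_n,z_n')$ by \eqref{between}, applied twice. This contradicts \eqref{gap}.
\end{proof}

\section{Proof of Theorem \ref{automatic}}

We prove (T) by contradiction. Suppose that, along a subsequence, $a_n\sim b_n\sim c_n$ while $(a_n|c_n)$ is bounded. Put $r_n=\min\{R_n/4,(a_n|b_n),(b_n|c_n)\}$. Take the points at distance $r_n$ from $o$ on segments $[o,a_n]$, $[o,b_n]$ and $[o,c_n]$, and pass to a subsequence along which they converge. By \eqref{radial} the first and third limits differ, so one of them differs from the second. After renaming, we have $r_n\to\infty$ and
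\begin{equation}\label{bad}
\begin{gathered}
y_n\in[o,z_n],\qquad y_n'\in[o,z_n'],\qquad|y_n|=|y_n'|=r_n\le\min\{R_n/4,(z_n|z_n')\},\\
y_n\to\xi,\qquad y_n'\to\xi',\qquad\xi,\xi'\text{ distinct points of }\partial X.
\end{gathered}
\end{equation}
We show that this is impossible in both cases.

\subsection{Spaces with $C$-convex balls}

\begin{lemma}\label{onefar}
Assume (a). If $|x_n|,|x_n'|\le R_n/4$ and $x_n\sim q_n\sim x_n'$ for some sequence $q_n\in X_n$, then $x_n\sim x_n'$.
\end{lemma}

\begin{proof}
Choose $p_n\in[x_n,q_n]$ with $d(p_n,q_n)=|q_n|-(x_n|q_n)$. Then $d(x_n,p_n)\le|x_n|$, so $|p_n|\le R_n/2$. Also $x_n\sim p_n$ by \eqref{between}. Choose $p_n'\in[x_n',q_n]$ in the same way.

Let $k_n=\min\{(x_n|q_n),(x_n'|q_n)\}$. The points $p_n,p_n'$ lie in $B(q_n,|q_n|-k_n)$, so they are joined by a geodesic in $B(q_n,|q_n|-k_n+C)$. A balanced point $m_n$ of this geodesic satisfies
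\[k_n-C\le|m_n|\le|p_n|+|p_n'|\le R_n.\]
Thus $x_n\sim p_n\sim m_n\sim p_n'\sim x_n'$ is a chain of controlled sequences, and \eqref{T0} applies.
\end{proof}

In the situation \eqref{bad}, choose $q_n\in[z_n,z_n']$ with $d(z_n,q_n)=|z_n|-(z_n|z_n')$. Then $d(z_n',q_n)=|z_n'|-(z_n|z_n')$, and $|q_n|\ge r_n$ by \eqref{between}.

Both $o$ and $q_n$ lie in $B(z_n,|z_n|)$, so some segment $[o,q_n]$ lies in $B(z_n,|z_n|+C)$. Its point $v_n$ with $|v_n|=r_n$ satisfies $(v_n|z_n)\ge(r_n-C)/2$ and $(v_n|q_n)=r_n$. Define $v_n'$ in the same way using $z_n'$, possibly on a different segment $[o,q_n]$. Then
\[y_n\sim z_n\sim v_n,\qquad v_n\sim q_n\sim v_n',\qquad v_n'\sim z_n'\sim y_n'.\]
Lemma \ref{onefar} gives $y_n\sim v_n\sim v_n'\sim y_n'$. So $\xi=\xi'$, a contradiction.

\subsection{Limits which are graphs outside a ball}

Assume (b), and put $\psi(x)=\tau_x(\xi)-\tau_x(\xi')$. On a ray $[o,\xi]$ we have $\psi(x)\ge2|x|-2(\xi|\xi')$, so $\psi$ is not eventually constant along the ray. Hence there is a point of the ray near which $X$ is an interval and at which $\psi$ is not locally constant. Near it we find $a,b$ with $\psi(a)\ne\psi(b)$, such that $\{a,b\}$ is the whole sphere of radius $\sigma=d(a,b)/2$ about their midpoint $c$.

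Take controlled sequences $a_n\to a$, $b_n\to b$ and $c_n\to c$. Define $\phi_n(z)=d(z,b_n)-d(z,a_n)$ for $z\in X_n$. We claim that
\begin{equation}\label{slope}
|\phi_n(u_n)|\to2\sigma\qquad\text{whenever }|u_n|\to\infty.
\end{equation}
Indeed, prolong $[u_n,c_n]$ beyond $c_n$, and let $e_n^-,e_n^+$ be the points at distance $\sigma$ before and after $c_n$. Along any subsequence where these converge, their limits are distinct points of the sphere $\{a,b\}$. Since $d(u_n,e_n^+)-d(u_n,e_n^-)=2\sigma$, the claim follows.

Now $\phi_n(y_n)\to\tau_a(\xi)-\tau_b(\xi)$ and $\phi_n(y_n')\to\tau_a(\xi')-\tau_b(\xi')$. These limits differ, because $\psi(a)\ne\psi(b)$. By \eqref{slope} they are $2\sigma$ and $-2\sigma$, in some order. So for large $n$ the function $\phi_n$ vanishes somewhere on the path
\[[y_n,z_n]\cup[z_n,z_n']\cup[z_n',y_n'].\]
By \eqref{bad} and \eqref{between}, this path stays at distance at least $r_n$ from $o$. This contradicts \eqref{slope}.

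\medskip

Finally we check that (b) holds when $\partial X$ is finite; for maximal $X$ this is part of \cite[Theorem 1.1]{BP24}. Let $G$ be the largest Gromov product of two distinct boundary points. Let $|x|>2G$, and take a ray $[o,\xi]$ through $x$. Then $\tau_x(\xi)=|x|$, and $\tau_x(\eta)\le2G-|x|<0$ for every $\eta\ne\xi$. Gromov products are nonnegative, so the point which gives equality in \eqref{antipode} with such an $\eta$ must be $\xi$. Thus $\tau_x(\eta)=2(\xi|\eta)-|x|$. By \eqref{onesided}, $x$ is determined by $\xi$ and $|x|$. Hence $X\setminus B_X(2G)$ is a finite disjoint union of open rays, each closed in it and therefore open. This completes the proof of Theorem \ref{automatic}.

\section{Proof of Theorem \ref{failure}}

Let $\xi\ne\xi'$ lie in the same connected component of $\partial X$. Fix $n>(\xi|\xi')$; for smaller $n$ we put $X_n=X$. We first attach a square to $X$ far from $o$, which makes (T) fail. We then restore geodesic completeness without changing the ball of radius $n$.

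\subsection{Attaching a square}

By connectedness there is a chain $\xi=\xi_0,\dots,\xi_k=\xi'$ in $\partial X$ with $(\xi_i|\xi_{i+1})>n$. Choose $x_i\in[o,\xi_i]$ so far out that $(x_i|x_{i+1})>n$ and $x_i\ne x_{i+1}$. Let $\alpha\colon[0,L]\to X$ be the unit speed concatenation of segments $[x_i,x_{i+1}]$, with $\alpha(s_i)=x_i$. By \eqref{between}, $\alpha$ avoids $B_X(n)$.

Let $Q=[0,L]^2$ with the $\ell^1$ metric. Let $Y$ be obtained by gluing $Q$ to $X$, identifying $(s,0)$ with $\alpha(s)$. Since $\alpha$ is $1$-Lipschitz, $X$ is isometrically embedded in $Y$, and the remaining distances are
\begin{align*}
d((s,h),x)&=h+d(\alpha(s),x)\qquad(x\in X),\\
d((s,h),(s',h'))&=\min\{|s-s'|+|h-h'|,\ h+h'+d(\alpha(s),\alpha(s'))\}.
\end{align*}
The space $Y$ is proper and geodesic. Each rectangle $A_i=[s_i,s_{i+1}]\times[0,L]$ is isometrically embedded in $Y$, because $\alpha$ is a geodesic on $[s_i,s_{i+1}]$.

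Put $\bar y=\alpha(s)$ for $y=(s,h)\in Q$, and $\bar y=y$ for $y\in X$. Then $(y|x)=(\bar y|x)$ for all $y\in Y$ and $x\in X$. So the Gromov product extends continuously to the compactification $\hat Y=\hat X\cup Q$. It is infinite only on the diagonal of $\partial X$.

Consider the points $a=x_0$ and $b=x_k$ of $X$, and the corners $a'=(0,L)$ and $b'=(L,L)$ of $Q$. We have $|a'|=|a|+L$, $|b'|=|b|+L$ and $d(a',b')\le L$. Therefore
\begin{equation}\label{chain}
(a|a')>n,\qquad(a'|b')>n,\qquad(b'|b)>n,\qquad\text{whereas}\quad(a|b)\le(\xi|\xi').
\end{equation}

\subsection{Restoring geodesic completeness}

We build a locally finite tree $T$, with root $*$ and edges of length one, whose other vertices are labelled by closed rectangles. For each $i$, the root has \emph{two} children labelled $A_i$. A vertex labelled $A$ has four children, labelled by the four quarters of $A$. We say ``up'' for the direction away from the root.

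For $t\in T\setminus\{*\}$, let $A_t$ be the label of the first vertex at or above $t$. Put $A_*=Y$. Define
\[X_n=\{(t,y)\in T\times Y:y\in A_t\},\qquad d=d_T+d_Y,\]
with base point $(*,o)$. It contains $Y=\{*\}\times Y$ isometrically. Every point outside $X$ is at distance more than $n$ from the base point, so $B_{X_n}(n)=B_X(n)$.

\medskip

\emph{The space $X_n$ is proper and geodesic.} The sets $A_t$ are closed, and $A_{t'}\subset A_t$ for all $t'$ close to $t$. So $X_n$ is closed in $T\times Y$. To join $(t,y)$ to $(t',y')$, go down to the highest point $t''$ lying below both $t$ and $t'$, follow a geodesic of $Y$ inside $A_{t''}$, and go up to $t'$. This path is a geodesic.

\medskip

\emph{The space $X_n$ is geodesically complete.} Given $p=(t,y)$ and $q=(t',y')$, it suffices to find a ray from $q$ along which the distance from $p$ grows at unit speed. Any segment can then be prolonged alternately at its two ends to give a line. There are four cases.
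\begin{enumerate}[(i)]
\item If $t'\ne*$ and $t$ is not strictly above $t'$, go up through labels containing $y'$.
\item If $t'=*$ and $y'\in A_i$, go up in the same way, using one of the two branches labelled $A_i$ which does not contain $t$ in its interior.
\item If $t'\ne*$ and $t$ is strictly above $t'$, go down to $(*,y')$ and continue as in (ii).
\item If $t'=*$ and $y'\in X$, prolong $[\bar y,y']$ beyond $y'$ in $X$. This works because $d(p,x)-d(\bar y,x)$ is constant for $x\in X$.
\end{enumerate}

\medskip

\emph{The space $X_n$ is a Gromov product space.} Let $\hat T$ be the end compactification of $T$, and let $\hat X_n$ be the closure of $X_n$ in $\hat T\times\hat Y$. The added points are of two kinds. One kind is $(*,\zeta)$ with $\zeta\in\partial X$. The other is $(e,y_e)$, where $e$ is an end of $T$ and $y_e$ is the unique point common to all the labels along $e$.

The Gromov product of $(t,y)$ and $(t',y')$ is $(t|t')+(y|y')$, so it extends continuously to $\hat X_n$. It is infinite exactly when $t=t'$ is an end of $T$, or $y=y'\in\partial X$. By the description of the added points, this happens exactly on the diagonal of $\hat X_n\setminus X_n$.

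\subsection{Conclusion}

By \eqref{chain}, condition (T) fails along every subsequence. We saw in Section \ref{proofcrit} that AI-convergence of the boundaries to any antipodal space implies (T). So no subsequence of $(\partial X_n)$ AI-converges.

Finally, map $X_n$ to the one-point union of $(X,o)$ and $(T,*)$, sending $(*,y)$ to $\bar y$, and $(t,y)$ to $t$ when $t\ne*$. Since $Q$ is bounded, this map changes distances by a bounded amount. If $X$ is Gromov hyperbolic, then so is the union, and hence so is $X_n$. This proves Theorem \ref{failure}.

\begin{rmk}\label{cantor}
The topology of $\partial X$ alone does not decide continuity at $X$. A regular tree of degree three has a Cantor set as its boundary, and it is a point of continuity by Theorem \ref{automatic}(b).

On the other hand, apply the construction above to $Y=\R/4n\mathbb Z$ and to $Y=\R$, with the intervals $[j,j+1]$ in place of the rectangles $A_i$, and with halves in place of quarters. Call the resulting spaces $X_n$ and $X$. Only cases (i)--(iii) occur, and the same proof shows that each $X_n$ is a Gromov product space. For $X$ the root has infinitely many children, but the space is still proper. We compactify it by the ends of $T$ and by two points $\pm\infty$, the limits as $y\to\pm\infty$. The Gromov product is continuous at these two points, because $(t|t')=0$ whenever $|y-y'|>1$. So $X$ is a Gromov product space, and $\partial X$ is a Cantor set.

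The balls of radius $n$ in $X_n$ and $X$ are isometric. However, the points $n,2n,3n$ of the circle satisfy $(n|2n)=(2n|3n)=n$ and $(n|3n)=0$. So (T) fails, and $X$ is a point of discontinuity.
\end{rmk}

\end{document}
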